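\documentclass[12pt,leqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Large Selmer ranks of twists with partial two-torsion]
{A Short Proof That Half the Quadratic Twists of an Elliptic Curve with
Partial Two-Torsion Have Large 2-Selmer Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

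\begin{abstract}
Let $E/\Q$ be an elliptic curve with exactly one rational point of order two
and no cyclic 4-isogeny over its two-division field. Klagsbrun showed that,
for every $r$, at least half of the quadratic twists of $E$ have 2-Selmer rank
at least $r$. We prove this using one dimension count and one Dirichlet
convolution, with no duality theorem, moment computation or sieve. We also
recover his Gaussian law for the Tamagawa ratio without Cassels' formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distributions of Selmer Ranks}

The 2-Selmer rank of an elliptic curve $E/\Q$ is the integer
$$d_2(E/\Q)=\dim\Sel_2(E/\Q)-\dim E(\Q)[2].$$
Here and below, dimensions are over $\F_2$. Write $E^d$ for the quadratic twist
of $E$ by $d$, and $S(X)$ for the set of squarefree integers in $[1,X]$.

For many curves, $d_2(E^d/\Q)$ has a limiting distribution as $d$ varies. This
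was shown by Heath-Brown \cite{HB} for $y^2=x^3-x$, and by Swinnerton-Dyer
\cite{SD} and Kane \cite{Kane} for curves with full rational two-torsion and no
rational cyclic 4-isogeny. See Smith \cite{Sm} for the general picture.
Klagsbrun \cite{Kl} found that a single rational point of order two can cause
half of the mass to escape to infinity.

\begin{thm}\label{mainthm}
Suppose that $E/\Q$ has $E(\Q)[2]\simeq\Z/2\Z$ and admits no cyclic 4-isogeny
over $\Q(E[2])$. For every $r$,
$$\liminf_{X\to\infty}\frac{|\{d\in S(X): d_2(E^d/\Q)\ge r\}|}{|S(X)|}
\ge\frac12$$
and
$$\liminf_{X\to\infty}
\frac{|\{d\in\Z: |d|\in S(X),\ d_2(E^d/\Q)\ge r\}|}{2|S(X)|}\ge\frac12 .$$
\end{thm}

He deduced this from a Gaussian law for the Tamagawa ratio $\T(E^d/E'^d)$,
whose definition is recalled in Section \ref{bg}. Put
$$\sigma=\sigma(X)=\sqrt{\tfrac12\log\log X},\qquad
G(z)=\frac1{\sqrt{2\pi}}\int_{-\infty}^z e^{-w^2/2}\,dw .$$

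\begin{thm}\label{gauss}
For $E$ as in Theorem \ref{mainthm} and every $z\in\R$,
$$\lim_{X\to\infty}
\frac{|\{d\in S(X):\ord_2\T(E^d/E'^d)\le z\sigma\}|}{|S(X)|}=G(z).$$
\end{thm}

(The statements in \cite{Kl} read ``cyclic isogeny''; its abstract and proofs
show that ``cyclic 4-isogeny'' is meant. We have normalized Theorem \ref{gauss}
as in the proof given there.)

The argument of \cite{Kl} writes the Tamagawa ratio as a product of local
factors by Cassels' formula \cite{Ca}, which is a global duality theorem. It
then evaluates the factors and applies the moment estimates of Granville and
Soundararajan \cite{GS1}. Klagsbrun and Lemke Oliver \cite{KLO} follow the same
route over number fields. Theorem \ref{mainthm} also follows from Xiong's finer
result \cite{X} on the distribution of the isogeny Selmer groups themselves.
The recent general framework of Koymans and Smith \cite{KS} again takes its
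lower bounds from duality, in the form of the Greenberg--Wiles formula.

We give a simpler proof of both theorems; like \cite{Kl}, we work only over
$\Q$. Theorem \ref{mainthm} is proved directly, without the Tamagawa ratio or
the dual isogeny. A Selmer group is the solution space of a linear system, so
its dimension is at least the number of unknowns minus the number of equations.
Writing down the points of order two is enough to bound this difference from
below by an additive function $g(d)$, up to a constant. The characteristic
function of $g$ is then computed in a page, by a convolution that also takes
care of the restriction to squarefree $d$. Theorem \ref{gauss} needs one further
step, in which the equality of row rank and column rank replaces Cassels'
formula.

The results we quote are all from textbooks: the description of descent by a
2-isogeny, quadratic reciprocity, Mertens' estimates, and L\'evy's continuity
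theorem.

\subsection{Layout}
Section \ref{bg} sets up the descent and Section \ref{twistplace} treats the
primes dividing $d$. Section \ref{pfofmain} proves Theorem \ref{mainthm} and
then Theorem \ref{gauss}. The limit law for $g$ is proved in Appendix \ref{apf}.

\subsection{Acknowledgements}
The function $g$, Proposition \ref{nonsquare}, and the plan of reducing to an
Erd\H{o}s--Kac theorem are due to Klagsbrun \cite{Kl}. The statement of Lemma
\ref{local} and the entries of the matrix $M$ in Section \ref{pfofmain} appear
in work of Kane and Klagsbrun \cite[\S\S3--4]{KK}. They also count the rows and
columns of their matrix, and relate the difference to the Tamagawa ratio by
Cassels' formula, so Proposition \ref{count} is implicit in their work.
Presenting Selmer groups by matrices of Legendre symbols, and transposing these
by reciprocity, is an older technique; see Monsky's appendix to \cite{HB}.

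The appendix combines three classical devices. Discarding large primes goes
back to Erd\H{o}s and Kac \cite{EK}. Characteristic functions were applied to
their theorem by R\'enyi and Tur\'an \cite{RT}. Convolution together with
Rankin's trick is a standard way to average a multiplicative function that
varies only at small primes; see \cite{GS2}. What this note contributes is the
shorter route through these ideas.

\section{Selmer Groups}\label{bg}

Fix $E$ as in Theorem \ref{mainthm}. Choose a model $y^2=x^3+Ax^2+Bx$ with
$A,B\in\Z$, and put $D=A^2-4B$, so that $BD\neq0$. For a squarefree integer $d$
of either sign, the curves
$$E^d: y^2=x^3+Adx^2+Bd^2x,\qquad E'^d: y^2=x^3-2Adx^2+Dd^2x$$
are related by an isogeny $\phi:E^d\to E'^d$ with kernel $C=\{O,(0,0)\}$. The
kernel of the dual isogeny $\hat\phi$ is generated by the point $(0,0)$ of
$E'^d$.

The groups $\Sel_\phi(E^d/\Q)\subset H^1(\Q,C)$ and
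$\Sel_2(E^d/\Q)\subset H^1(\Q,E^d[2])$ consist of the classes that vanish in
$H^1(\Q_v,E^d)$ for every place $v$. The group $\Sel_{\hat\phi}(E'^d/\Q)$ is
defined in the same way, and the \textbf{Tamagawa ratio} is
$$\T(E^d/E'^d)=|\Sel_\phi(E^d/\Q)|\,\big/\,|\Sel_{\hat\phi}(E'^d/\Q)| .$$

\begin{lemma}\label{compare}
We have $d_2(E^d/\Q)\ge\dim\Sel_\phi(E^d/\Q)-2$.
\end{lemma}

\begin{proof}
By the definitions, $H^1(\Q,C)\to H^1(\Q,E^d[2])$ carries $\Sel_\phi(E^d/\Q)$
into $\Sel_2(E^d/\Q)$. Its kernel is a quotient of $H^0(\Q,E^d[2]/C)$, which
has order two. Finally, $\dim E^d(\Q)[2]=1$.
\end{proof}

We use the standard explicit form of $\Sel_\phi$
\cite[Example X.4.8 and Proposition X.4.9]{Sil}. For each place $v$, the
connecting homomorphism $E'^d(\Q_v)\to\Q_v^\times/(\Q_v^\times)^2$ is given by
$$O\mapsto1,\qquad (0,0)\mapsto D,\qquad (x,y)\mapsto x\quad(x\ne0).$$
Call its image $W_v$. Let $\Sigma$ be the set of places dividing $2BDd\infty$.
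Let $\Q(\Sigma,2)\subset\Q^\times/(\Q^\times)^2$ be the space generated by $-1$
and the primes in $\Sigma$, which has dimension $|\Sigma|$. Then
\begin{equation}\label{descent}
\Sel_\phi(E^d/\Q)\simeq
\{m\in\Q(\Sigma,2): m\in W_v\text{ for all }v\in\Sigma\}.
\end{equation}
Recall that $\Q_v^\times/(\Q_v^\times)^2$ has dimension $2$ when $v$ is an odd
prime, and dimension at most $3$ in all cases.

\section{Local Conditions at Twisted Places}\label{twistplace}

Call a prime $p$ \textbf{twisted} if $p\mid d$ and $p\nmid 2BD$. The other
places in $\Sigma$ are those dividing $2BD\infty$. Their number, which we denote
by $s$, does not depend on $d$. Only part (i) of the next lemma is needed for
Theorem \ref{mainthm}.

\begin{lemma}\label{local}
Let $p$ be a twisted prime.
\begin{enumerate}[(i)]
\item The group $W_p$ contains the unit $D$. If $B=\beta^2$ with
$\beta\in\Z_p$, it also contains $d(A+2\beta)$, which has valuation one.
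\item The classes listed in (i) generate $W_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $E'^d$ as $y^2=xF(x)$, where $F(x)=(x-Ad)^2-4Bd^2$. The two classes
are the images of the points $(0,0)$ and $(d(A+2\beta),0)$. The number
$A+2\beta$ is a unit because $(A+2\beta)(A-2\beta)=D$.

(ii) Let $(x,y)\in E'^d(\Q_p)$ with $x\ne0$. If $\ord_px\le0$, then
$F(x)\in x^2(1+p\Z_p)$, so $x$ is a square. If $\ord_px\ge2$, then
$F(x)\in Dd^2(1+p\Z_p)$, so $x$ is in the class of $D$. Otherwise $x=du$ with
$u$ a unit, and $y^2=d^3u\,((u-A)^2-4B)$. A square cannot have valuation three,
so $(u-A)^2\equiv4B\pmod p$. Hence $B=\beta^2$ for some $\beta\in\Z_p$, and $x$
is in one of the classes $d(A\pm2\beta)$. The product of these two classes is
$D$.
\end{proof}

The hypothesis on 4-isogenies enters only through the following fact.

\begin{proposition}\label{nonsquare}
None of $D$, $B$ and $BD$ is a square in $\Q$.
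\end{proposition}

\begin{proof}
The field $K=\Q(E[2])=\Q(\sqrt D)$ is not $\Q$, so $D$ is not a square. If $B$
or $BD$ were a square, we would have $B=\beta^2$ with $\beta\in K$. Let $\pm Q$
be the points of $E$ with $x=\beta$; they have $y^2=B(A+2\beta)\neq0$. The
duplication formula $x(2Q)=(x^2-B)^2/4y^2$ gives $2Q=(0,0)$. Thus
$\{O,(0,0),\pm Q\}$ is a cyclic group of order four that is stable under
$\Gal(\overline K/K)$, contrary to hypothesis.
\end{proof}

\section{Proof of Main Theorems}\label{pfofmain}

We need the following case of the Erd\H{o}s--Kac theorem, which is proved in
Appendix \ref{apf}.

\begin{theorem}\label{EKSF}
Let $g(n)=\sum_{p\mid n}g(p)$, where $g(p)\in[-1,1]$. Suppose that for $x\ge3$,
\begin{equation}\label{hyp}
\sum_{p\le x}\frac{g(p)}p=O(1),\qquad
\sum_{p\le x}\frac{g(p)^2}p=\frac12\log\log x+O(1).
\end{equation}
Then for every $z\in\R$, the proportion of $n\in S(X)$ with $g(n)\le z\sigma$
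tends to $G(z)$.
\end{theorem}

We apply it with $g(p)=0$ for $p\mid 2BD$ and, for all other primes,
$$g(p)=\frac12\left(\leg Bp-\leg Dp\right),\qquad\text{so that}\qquad
g(p)^2=\frac12\left(1-\leg{BD}p\right).$$
Mertens' estimates \cite[Theorems 2.7 and 4.11]{MV} state that
\begin{equation}\label{mertens}
\sum_{p\le x}\frac1p=\log\log x+O(1),\qquad
\sum_{p\le x}\frac{\chi(p)}p=O_\chi(1)
\end{equation}
for every nonprincipal Dirichlet character $\chi$. If $c$ is a nonsquare
integer, then $p\mapsto\leg cp$ agrees with such a character for $p\nmid2c$.
Proposition \ref{nonsquare} therefore shows that $g$ satisfies \eqref{hyp}.

\begin{proposition}\label{count}
For every squarefree integer $d$, we have $d_2(E^d/\Q)\ge g(d)-2s-2$.
\end{proposition}

\begin{proof}
The system \eqref{descent} has $|\Sigma|$ unknowns, and the place $v$ imposes
$\codim W_v$ linear equations. Hence
$$\dim\Sel_\phi(E^d/\Q)\ge\sum_{v\in\Sigma}(1-\codim W_v).$$
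Each of the $s$ places dividing $2BD\infty$ contributes at least $-2$. At a
twisted prime $p$, Lemma \ref{local}(i) shows that $W_p$ contains a nonsquare
unit if $\leg Dp=-1$, and a class of odd valuation if $\leg Bp=1$. Two such
classes are independent, so $p$ contributes
$$\dim W_p-1\ \ge\
\frac12\left(1-\leg Dp\right)+\frac12\left(1+\leg Bp\right)-1\ =\ g(p).$$
Now add up the contributions and apply Lemma \ref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $z>0$, and take $X$ so large that $z\sigma\ge r+2s+2$. Since $g(-d)=g(d)$,
Proposition \ref{count} shows that both $E^d$ and $E^{-d}$ have 2-Selmer rank
at least $r$ whenever $g(d)>z\sigma$. By Theorem \ref{EKSF}, the proportion of
such $d$ in $S(X)$ tends to $1-G(z)$. Letting $z\to0$ gives both inequalities.
\end{proof}

For Theorem \ref{gauss}, we write out the linear equations and compare them
with those for $\hat\phi$.

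\begin{proposition}\label{transpose}
For every squarefree integer $d$, we have $\ord_2\T(E^d/E'^d)=g(d)+O(1)$, where
the implied constant depends only on $s$.
\end{proposition}

\begin{proof}
Let $H$ be the space of $m\in\Q(\Sigma,2)$ that lie in $W_q$ for all twisted
primes $q$. Let $N\subset H$ consist of those $m$ that are products of twisted
primes. In $H$, the subspace $N$ has codimension at most $s$, and
$\Sel_\phi(E^d/\Q)$ has codimension at most $3s$. Thus
$\dim\Sel_\phi(E^d/\Q)=\dim N+O(1)$.

Let $U$ be the set of twisted primes modulo which $B$ is a square, and $V$ the
set of those modulo which $D$ is a square. Then $|U|-|V|=g(d)$. Choose square
roots $\beta_q\in\Z_q$ of $B$ for $q\in U$, and $\gamma_q\in\Z_q$ of $D$ for
$q\in V$. For $u\in\Z_q^\times$, let $[u]_q\in\F_2$ be $0$ if $u$ is a square
and $1$ if not.

By Lemma \ref{local}, $W_p$ has no class of odd valuation when $p$ is a twisted
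prime outside $U$. So every element of $N$ has the form
$m=\prod_{p\in U}p^{e_p}$ with $(e_p)\in\F_2^U$. To test whether such a product
lies in $W_q$, multiply it by $d(A+2\beta_q)\in W_q$ if $q$ divides it. The
result has even valuation, so it lies in $W_q$ exactly when its class is $1$ or
$D$. This is automatic if $q\notin V$, and it means that the result is a square
if $q\in V$. Hence $N$ is the kernel of the matrix
$M=(M_{qp})_{q\in V,\,p\in U}$ with
$$M_{qp}=[p]_q\quad(p\ne q),\qquad
M_{qq}=\left[\tfrac dq(A+2\beta_q)\right]_q\quad(q\in U\cap V).$$

The same argument applies to $\hat\phi$, on replacing $(A,B,D)$ by
$(-2A,D,16B)$. This preserves the set of twisted primes and exchanges $U$ and
$V$. It gives $\dim\Sel_{\hat\phi}(E'^d/\Q)=\dim\ker M'+O(1)$, where
$M'=(M'_{pq})_{p\in U,\,q\in V}$ has entries
$$M'_{pq}=[q]_p\quad(p\ne q),\qquad
M'_{qq}=\left[\tfrac dq(-2A+2\gamma_q)\right]_q\quad(q\in U\cap V).$$

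We claim that $M_{qp}+M'_{pq}=[-1]_p[-1]_q$ for all $p\in U$ and $q\in V$. For
$p\ne q$ this is quadratic reciprocity. For $p=q$ it follows from the identity
$$(A+2\beta_q)(-2A+2\gamma_q)=-(A+2\beta_q-\gamma_q)^2,$$
which holds because $\gamma_q^2=(A+2\beta_q)(A-2\beta_q)$. So $M$ differs from
the transpose of $M'$ by a matrix of rank at most one, and
$|\rank M-\rank M'|\le1$. We conclude that
\[
\ord_2\T(E^d/E'^d)=(|U|-\rank M)-(|V|-\rank M')+O(1)=g(d)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Since $\sigma\to\infty$ and $G$ is continuous, the limit in Theorem \ref{EKSF}
is unchanged when a bounded function is added to $g$. Now apply Proposition
\ref{transpose}.
\end{proof}

\appendix

\section{The Gaussian Law on Squarefree Numbers}\label{apf}

\begin{proof}[Proof of Theorem \ref{EKSF}]
By L\'evy's continuity theorem \cite[Theorem 26.3]{Bi}, probability
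distributions converge weakly to the standard normal distribution if their
characteristic functions converge pointwise to $e^{-t^2/2}$. It is therefore
enough to show that, for each fixed $t\in\R$,
\begin{equation}\label{goal}
\lim_{X\to\infty}\frac1X\sum_{n\in S(X)}e^{itg(n)/\sigma}
=\frac6{\pi^2}\,e^{-t^2/2},
\end{equation}
and then to divide by the case $t=0$. Put
$$\tau=\frac t\sigma,\qquad L=\log\log X=2\sigma^2,\qquad Y=X^{1/(2L)},\qquad
\delta=\frac1{\log Y}.$$
Then $\log\log Y=L-\log(2L)$ and $X^\delta=(\log X)^2$. We take $X$ so large
that $|\tau|\le1/e$ and $\delta\le1/4$. Implied constants may depend on $t$ and
$g$.

\emph{Step 1: discarding the large primes.} Let $f$ be the multiplicative
function supported on squarefree numbers with $f(p)=e^{i\tau g(p)}$ for
$p\le Y$ and $f(p)=1$ for $p>Y$. Since $|e^{ia}-e^{ib}|\le|a-b|$ for real $a$
and $b$, the first estimate in \eqref{mertens} gives
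\begin{equation}\label{step1}
\frac1X\sum_{n\in S(X)}\left|e^{i\tau g(n)}-f(n)\right|
\le|\tau|\sum_{Y<p\le X}\frac1p\ll\frac{\log L}{\sqrt L}=o(1).
\end{equation}

\emph{Step 2: the mean of $f$.} Write $f(n)=\sum_{m\mid n}h(m)$, where $h$ is
the multiplicative function with
$$h(p)=f(p)-1,\qquad h(p^2)=-f(p),\qquad h(p^k)=0\quad(k\ge3).$$
Then $\sum_{n\le X}f(n)=\sum_{m\ge1}h(m)\lfloor X/m\rfloor$. We have $h(p)=0$
for $p>Y$, and $|h(p)|\,p^\delta\le|\tau|e\le1$ for $p\le Y$. Hence
$$\sum_{m\ge1}\frac{|h(m)|}{m^{1-\delta}}
\le\prod_{p\le Y}\left(1+\frac1p\right)\prod_p\left(1+\frac1{p^{3/2}}\right)
\ll\log X .$$
Since $0\le u-\lfloor u\rfloor\le\min(1,u)\le u^{1-\delta}$ for all $u>0$, it
follows that
\begin{equation}\label{step2}
\left|\frac1X\sum_{n\le X}f(n)-\sum_{m\ge1}\frac{h(m)}m\right|
\le X^{-\delta}\sum_{m\ge1}\frac{|h(m)|}{m^{1-\delta}}\ll\frac1{\log X}.
\end{equation}

\emph{Step 3: the Euler product.} We have
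\begin{equation}\label{step3}
\sum_{m\ge1}\frac{h(m)}m
=\prod_p\left(1-\frac1{p^2}\right)\left(1+\frac{h(p)}{p+1}\right)
=\frac6{\pi^2}\prod_{p\le Y}\left(1+\frac{e^{i\tau g(p)}-1}{p+1}\right).
\end{equation}
By Taylor's formula, the logarithm of the factor at $p$ in the last product is
$$i\tau\,\frac{g(p)}p-\frac{\tau^2}2\,\frac{g(p)^2}p
+O\left(\frac{|\tau|^3}p+\frac{|\tau|}{p^2}\right).$$
By \eqref{hyp} and \eqref{mertens}, the sum of these logarithms over $p\le Y$ is
$$-\frac{\tau^2}2\left(\sigma^2+O(\log L)\right)
+O\left(|\tau|+|\tau|^3L\right)=-\frac{t^2}2+o(1).$$
Thus \eqref{step3} tends to $\frac6{\pi^2}e^{-t^2/2}$. Together with
\eqref{step1} and \eqref{step2}, this proves \eqref{goal}.
\end{proof}

\end{document}
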